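\documentclass[11pt, twoside]{amsart}

\title[Quasi-Pl\"ucker Algebras are Homogeneous Koszul]{Algebras of Quasi-Pl\"ucker Coordinates are\\ Homogeneous Koszul Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ind}{\operatorname{in}}
\newcommand{\outd}{\operatorname{out}}
\newcommand{\un}{\underline{n}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Laugwitz and Retakh studied the algebra $R_n^{(k)}$ of quasi-Pl\"ucker coordinates as a non-homogeneous Koszul algebra. We prove that, suitably graded, it is Koszul in the ordinary sense, that its global dimension is $\min(k,n-k)$, and that over an infinite field it has a homogeneous quadratic Gr\"obner basis. We compute all Betti numbers for every type of partial flag. The algebra of a flag type is Koszul exactly when the dimensions in the flag are consecutive.
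\end{abstract}

\maketitle

\section{Introduction}

Laugwitz and Retakh \cite{LR} proposed an algebra $R_n^{(k)}$, generated by quasi-Pl\"ucker coordinates, as a non-commutative counterpart of the coordinate ring of the Grassmannian. Their main result is that this algebra is \emph{non-homogeneous} Koszul, which is a statement about an associated graded algebra. Here we show that $R_n^{(k)}$ is itself a homogeneous quadratic Koszul algebra, and we determine its homology.

We work over a field $\Bbbk$ and put $\un=\{1,\dots,n\}$. We write $Ij$ for $I\cup\{j\}$ and $I\setminus j$ for $I\setminus\{j\}$. For sets of integers, $I<J$ means that $i<j$ for all $i\in I$ and $j\in J$. The symbol $[\mathcal P]$ is $1$ if $\mathcal P$ holds and $0$ otherwise. Binomial coefficients with negative lower entry are zero.

\subsection{Commutative Pl\"ucker Coordinates}

The maximal minors of a generic commutative $k\times n$-matrix generate a graded algebra whose ideal of relations has a Gr\"obner basis of homogeneous quadrics, see \cite{SW} or \cite[Theorem 14.6]{MS}. In particular, this algebra is Koszul. These are the two properties that we carry over to the non-commutative setting.

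\subsection{Non-commutative Pl\"ucker Coordinates}

Take a sufficiently general matrix with $n$ columns over a division ring. Let $i\notin I\subset\un$, and keep the first $|I|+1$ rows. Then column $j$ is a right linear combination of the columns indexed by $Ii$. The coefficient of column $i$ is the \emph{quasi-Pl\"ucker coordinate} $q_{ij}^I$ of Gelfand and Retakh \cite{GR}. We have $q_{ii}^I=1$, and $q_{ij}^I=0$ for $j\in I$. The following identities hold \cite[Section 4]{GGRW}:
\begin{align}
q_{ij}^Iq_{jl}^I&=q_{il}^I,&&i,j\notin I,\label{rela}\\
q_{ij}^{Jm}q_{jm}^{Ji}&=-q_{im}^{Jj},&&i,j,m\notin J\text{ distinct},\label{relb}\\
\textstyle\sum_{j\in L}q_{ij}^Mq_{ji}^{L\setminus j}&=1,&&i\notin M,\ |L|=|M|+1,\label{relc}\\
q_{il}^{Ij}+q_{ij}^Iq_{jl}^{Ii}&=q_{il}^I,&&i,j\notin I\text{ distinct}.\label{reld}
\end{align}

\subsection{Earlier Work}

In \cite{LR}, the algebra $Q_n^{(k)}$ is defined by generators $q_{ij}^I$ with $|I|=k-1$ and relations (\ref{rela})--(\ref{relc}), and $R_n^{(k)}$ is the subalgebra generated by the $q_{ij}^I$ with $i<j$. Linking the ranks $2,\dots,k$ by (\ref{reld}) gives algebras $Q_n^{(\le k)}$ and $R_n^{(\le k)}$. All of these are stated to be non-homogeneous Koszul \cite[Corollary 5, Theorems 9 and 12]{LR}. The homology of the dual differential graded (dg) algebra is considered there for $k=2$ and $n\le4$.

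The list of quadratic relations of $R_n^{(k)}$ used in \cite{LR} is incomplete, and this affects the Hilbert series given there (Example \ref{missing}). We therefore begin by finding all the relations and confirming the non-homogeneous statement. None of our proofs uses a result of \cite{LR}.

The algebra $Q_n^{(2)}$ appears in the work of Berenstein and Retakh on non-commutative polygons \cite{BR}. Ramani \cite{Ram} and Fox \cite{Fox} have recently embedded the polygon algebras into free skew fields, and Fox also treats algebras of subspace configurations. These results concern universal localizations of free algebras. We know of no later work on the Koszul property of the subalgebras $R_n^{(k)}$.

\subsection{Results and Approach}

We grade $R_n^{(k)}$ by $\deg q_{ij}^I=j-i$. The main result, Theorem \ref{main}, shows that for all $1\le k<n$ this graded algebra is Koszul, of global dimension $\min(k,n-k)$, with Hilbert series
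\begin{equation}\label{hilbert}
H(R_n^{(k)},t)=\Bigg(1+\sum_{d=1}^{\min(k,n-k)}\frac{(n-d)!}{(d-1)!\,(k-d)!\,(n-k-d)!}\,(-t)^d\Bigg)^{-1}.
\end{equation}
More generally, it gives all Betti numbers of the algebra $R_n^K$ attached to an arbitrary set $K$ of ranks. This algebra is Koszul if and only if $K$ is an interval of integers. In that case it has a homogeneous quadratic Gr\"obner basis after a linear change of generators, provided $\Bbbk$ is infinite (Theorem \ref{pbw}). We do not know whether this last statement holds over all finite fields. For $R_n^{(k)}$, the change of generators can be avoided only if the algebra is free or $(k,n)=(2,4)$ (Theorem \ref{nopbw}).

The algebras are defined in Section \ref{defsect}, and Section \ref{nonhomsect} treats their non-homogeneous presentation. In Section \ref{diffsect} we describe the Koszul dual complex by sequences of subsets of $\un$, and reduce it to a cubical complex whose homology can be read off. Section \ref{mainsect} contains the main theorem. Sections \ref{pbwsect} and \ref{nopbwsect} deal with Gr\"obner bases.

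\section{Definition of the Algebras \texorpdfstring{$R_n^K$}{RnK}}\label{defsect}

Fix a non-empty set $K\subseteq\{1,\dots,n-1\}$. Let $Q_n^K$ be the algebra with generators
\[
x_{ij}^B=q_{ij}^{B\setminus i},\qquad B\subset\un,\quad |B|\in K,\quad i\in B,\quad j\notin B,
\]
subject to those relations (\ref{rela})--(\ref{reld}) in which every superscript $I$ has $|I|+1\in K$. Let $R_n^K$ be the subalgebra generated by the $x_{ij}^B$ with $i<j$. The choices $K=\{k\}$ and $K=\{2,\dots,k\}$ give $R_n^{(k)}$ and $R_n^{(\le k)}$. The relations are homogeneous for $\deg x_{ij}^B=j-i$, so $R_n^K$ is a connected graded algebra. They are also homogeneous for the finer degree $e_j-e_i\in\mathbb Z^n$.

Let $E_B$ be the $n\times n$-matrix whose $(i,j)$-entry is $q_{ij}^{B\setminus i}$ if $i\in B$, and $0$ otherwise. Over the free algebra on the $x_{ij}^B$, put $\rho^{BC}=E_BE_C-E_B$. The entry $\rho^{BC}_{il}$ is zero unless $B\ne C$, $i\in B$ and $l\notin C$, in which case
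\begin{equation}\label{rho}
\rho^{BC}_{il}=\sum_{j\in C\setminus B}x_{ij}^Bx_{jl}^C+[i\in C]\,x_{il}^C-[l\notin B]\,x_{il}^B-[i=l].
\end{equation}

\begin{lemma}\label{matrixform}
The algebra $Q_n^K$ is defined by the relations $E_BE_C=E_B$ for $|B|\le|C|$.
\end{lemma}

\begin{proof}
Relations (\ref{rela})--(\ref{reld}) are entries of these equations for $(B,C)$ equal to $(Ii,Ij)$, $(Jim,Jij)$, $(Mi,L)$ and $(Ii,Iij)$, respectively.

Conversely, assume (\ref{rela})--(\ref{reld}). The equations for $(B,C)$ and $(C,F)$ imply the one for $(B,F)$. So it suffices to treat $C=Bj$ and $C=Bj\setminus m$, where $j\notin B$ and $m\in B$. The first case is (\ref{reld}). In the second, consider an entry $(i,l)$ with $i\in B$, $l\notin C$. It is (\ref{rela}) if $i=m$, and (\ref{relb}) if $i\ne m=l$. Otherwise it reads
\[
q_{il}^{Jj}+q_{ij}^{Jm}q_{jl}^{Ji}=q_{il}^{Jm},\qquad B=Jim.
\]
This follows from the instance $q_{ij}^{Jm}q_{ji}^{Jl}+q_{il}^{Jm}q_{li}^{Jj}=1$ of (\ref{relc}) by multiplying on the right with $q_{il}^{Jj}$ and applying (\ref{rela}) and (\ref{relb}).
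\end{proof}

We use the following standard facts. Unless stated otherwise, words in ordered generators are compared by length and then lexicographically from the left. A word is \emph{normal} if it is not equal in the algebra to a linear combination of smaller words.
\begin{enumerate}
\item[(F1)] A connected graded algebra $A$ is \emph{Koszul} if $\Tor^A_{p,d}(\Bbbk,\Bbbk)=0$ for $p\ne d$. Then $A$ is quadratic, its quadratic dual $A^!$ is the Ext-algebra of $\Bbbk$, and $H(A,t)H(A^!,-t)=1$ \cite[Chapters 1--2]{PP}.
\item[(F2)] The relations of a quadratic algebra $A$ have a quadratic Gr\"obner basis if and only if there are at most $\dim A_3$ words of length three whose two quadratic subwords are normal. In this case $A$ is Koszul, and $A^!$ has a quadratic Gr\"obner basis in the dual generators \cite{Pri}, \cite[Chapter 4]{PP}.
\item[(F3)] The global dimension of a connected graded algebra $A$ is the supremum of the $p$ with $\Tor_p^A(\Bbbk,\Bbbk)\ne0$ \cite{Berger}.
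\end{enumerate}

\section{Non-homogeneous Koszulness of \texorpdfstring{$Q_n^K$ and $R_n^K$}{QnK and RnK}}\label{nonhomsect}

In this section $\gr$ refers to the filtration by word length in the $x_{ij}^B$. We order the generators so that $x_{ij}^B>x_{ij'}^B$ for $j<j'$. In (\ref{rho}) we always assume $|B|\le|C|$. Then $C\setminus B$ is non-empty, and the leading word of (\ref{rho}) is the one with $j=\min(C\setminus B)$.

\begin{proposition}\label{Qbasis}
The elements (\ref{rho}) form a Gr\"obner basis for $Q_n^K$. Hence $\gr Q_n^K$ is defined by their quadratic parts and is Koszul.
\end{proposition}

\begin{proof}
The leading words are distinct. Their overlaps are the words $x_{ij}^Bx_{jm}^Cx_{ml}^F$ with $|B|\le|C|\le|F|$, $j=\min(C\setminus B)$ and $m=\min(F\setminus C)$. The $(i,l)$-entry of the identity $\rho^{BC}E_F-E_B\rho^{CF}=\rho^{BC}-\rho^{BF}$ gives
\[
\sum_{m'\in F\setminus C}\rho^{BC}_{im'}\,x^F_{m'l}-\sum_{j'\in C\setminus B}x^B_{ij'}\,\rho^{CF}_{j'l}=\rho^{BC}_{il}-\rho^{BF}_{il}+\rho^{CF}_{il}.
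\]
Apart from the two terms with $m'=m$ and $j'=j$, all terms involve only words smaller than the overlap. So every overlap is resolvable, and the diamond lemma \cite{Bergman} applies. The last claim follows from (F2).
\end{proof}

\begin{theorem}\label{Rbasis}
The algebra $R_n^K$ is defined by the relations $\rho^{BC}_{il}=0$ with $i<C\setminus B<l$, and these form a Gr\"obner basis. Hence $\gr R_n^K$ is defined by their quadratic parts and is Koszul.
\end{theorem}

\begin{proof}
These relations involve only generators of $R_n^K$. Call a word in those generators \emph{admissible} if it contains none of their leading words. The admissible words span the algebra defined by the relations. It therefore suffices to show that they are linearly independent in $\gr Q_n^K$.

In any word $x^{B_1}_{i_1j_1}\cdots x^{B_p}_{i_pj_p}$, call the position $s<p$ a \emph{link} if $j_s=i_{s+1}$ and $|B_s|\le|B_{s+1}|$. The index $j_s$ at a link lies in $D_s=B_{s+1}\setminus B_s$. The \emph{shape} of the word is what remains on forgetting the indices at its links. By Proposition \ref{Qbasis}, $\gr Q_n^K$ is the direct sum over all shapes of the spaces
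\[
\bigotimes_{\text{links }s}\Big(\Bbbk^{D_s}\Big/\Bbbk\sum_{j\in D_s}e_j\Big),
\]
a word corresponding to $\bigotimes_s e_{j_s}$. In each factor, every proper subset of the $e_j$ is linearly independent.

Consider a link $s$ of an admissible word. If $\max D_s>j_{s+1}$, then $j_s\neq\max D_s$, because $j_s<j_{s+1}$. Otherwise $D_s<j_{s+1}$. Then $j_s\ne\min D_s$, since equality would give $i_s<D_s<j_{s+1}$ and hence a leading word. Thus $j_s$ lies in a proper subset of $D_s$ which depends only on the shape and on the indices to the right of $s$. In a linear relation among admissible words of one shape, we can therefore separate the terms by the index at the last link, then by the index at the preceding link, and so on. All coefficients vanish.
\end{proof}

\begin{example}\label{missing}
In $R_4^{(2)}$, the choice $B=\{1,4\}$, $C=\{2,3\}$ gives
\[
q_{12}^4q_{24}^3+q_{13}^4q_{34}^2=0.
\]
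This is not a linear combination of the twelve relations of \cite[Proposition 1]{LR}, although it follows from them by reducing $q_{12}^4q_{23}^4q_{34}^2$ in two ways. Hence the degree two part of $\gr R_4^{(2)}$ has dimension $131$, rather than $132$ as in \cite[Example 6]{LR}. In $R_4^{(3)}$, the relation $q_{12}^{34}q_{23}^{14}=-q_{13}^{24}$ is not even a consequence of that list, in which $q_{23}^{14}$ does not occur.
\end{example}

\section{Homology of the Koszul Dual Complex}\label{diffsect}

Write $R=R_n^K$. For $i<l$ and $p\ge1$, let $\cK_p(i,l)$ have as a basis the sequences $(B_1,\dots,B_p)$ of subsets of $\un$ whose sizes lie in $K$ and increase weakly, such that the sets $D_s=B_{s+1}\setminus B_s$ are non-empty and
\begin{equation}\label{chains}
i\in B_1,\qquad l\notin B_p,\qquad i<D_1<\dots<D_{p-1}<l.
\end{equation}
Put $\partial(B_1,\dots,B_p)=\sum_{s=1}^p(-1)^s(B_1,\dots,\widehat{B_s},\dots,B_p)$, where a sequence that is not a basis element counts as zero.

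\begin{lemma}\label{torcomplex}
For $p\ge1$, we have $\Tor^R_{p,d}(\Bbbk,\Bbbk)\cong\bigoplus_{l-i=d}H_p(\cK(i,l))$.
\end{lemma}

\begin{proof}
This is Priddy's Koszul complex \cite{Pri}, which we make explicit. Let $X$ be the span of the generators of $R$, and let $Y\subset X^{\otimes2}$ be spanned by the quadratic parts of the relations in Theorem \ref{Rbasis}. These quadratic parts have disjoint supports. So a tensor lies in $\bigcap_sX^{\otimes s-1}\otimes Y\otimes X^{\otimes p-s-1}$ exactly when two conditions hold for each word in its support: every position $s$ is a link with $i_s<D_s<j_{s+1}$, and the coefficient does not change when the index at that link varies in $D_s$. The intersection therefore has the basis
\[
\sum_{j_1\in D_1,\dots,j_{p-1}\in D_{p-1}}x^{B_1}_{j_0j_1}\otimes\dots\otimes x^{B_p}_{j_{p-1}j_p},\qquad j_0=i,\quad j_p=l,
\]
indexed by the basis elements of all the $\cK_p(i,l)$.

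Regard these tensors as elements of the reduced bar complex of $R$. By (\ref{rho}), multiplying the factors $s$ and $s+1$ and summing over $j_s$ gives
\[
[j_{s+1}\notin B_s]\,x^{B_s}_{j_{s-1}j_{s+1}}-[j_{s-1}\in B_{s+1}]\,x^{B_{s+1}}_{j_{s-1}j_{s+1}},
\]
which enters the bar differential with sign $(-1)^{s-1}$. Thus the terms omitting $B_s$ have sign $(-1)^s$. For $1<s<p$, the index between $B_{s-1}$ and $B_{s+1}$ in these terms runs over $D_s\setminus B_{s-1}$ and over $D_{s-1}\cap B_{s+1}$. These two sets partition $B_{s+1}\setminus B_{s-1}$. For $s=1$ and $s=p$ we get the conditions $i\in B_2$ and $l\notin B_{p-1}$. Hence $\bigoplus\cK(i,l)$ is a subcomplex of the bar complex, with differential $\partial$.

Filter the bar complex by total word length. This filtration is finite in each degree $d$, and the associated graded complex is the bar complex of $\gr R$. Since $\gr R$ is Koszul, its homology in positive degrees is exactly the above intersection. So the inclusion is a quasi-isomorphism in positive degrees.
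\end{proof}

Along a sequence (\ref{chains}), only elements between $i$ and $l$ can be added. The next lemma shows that, homologically, only the number of such elements in each $B_s$ matters.

Let $P$ be a finite poset with a strictly increasing function $r\colon P\to\mathbb Z$, and let $T\subseteq U$ be finite sets of integers. A \emph{vertex} is a pair $(v,A)$ with $v\in P$, $A\subseteq U$ and $|A|=r(v)$. Consider the sequences of vertices $(v_1,A_1),\dots,(v_p,A_p)$, $p\geq 1$, such that, with $A_0=T$,
\[
v_1\le\dots\le v_p\quad\text{and}\quad A_{s+1}\setminus A_s<A_{s'+1}\setminus A_{s'}\quad\text{for }0\le s<s'<p.
\]
These conditions are preserved by repeating or deleting a vertex, so the sequences form a simplicial set. Let $\cC(P,U,T)$ be its normalized chain complex. A basis consists of the sequences with no equal neighbours. As $r$ is strictly increasing, these are the sequences with $A_{s+1}\setminus A_s\ne\emptyset$ for all $s\ge1$. Let $\cN(P,U)$ be the chain complex of the order complex of $\{v\in P\mid 0\le r(v)\le|U|\}$.

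\begin{lemma}\label{forget}
The map $\cC(P,U,T)\to\cN(P,U)$ that forgets the sets $A_s$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We use induction on $|U|$, and for fixed $U$ induction on $|P|$. We may assume $0\le r\le|U|$ on $P$. If $U$ or $P$ is empty, the map is an isomorphism.

Suppose that $P$ has no least element, and let $v$ be a minimal element. Every weakly increasing sequence in $P$ lies in $P_{\ge v}$ or in $P\setminus v$. These posets and their intersection are smaller than $P$, so the claim follows from the Mayer--Vietoris sequence.

Now let $P$ have a least element $v_0$. We must show that $\cC=\cC(P,U,T)$ is \emph{acyclic}, by which we mean that it has the homology of a point. Put $u=\min U$, $U'=U\setminus u$ and $T'=T\setminus u$. Let $P'=P\times\{0<1\}$ with $r'(v,\epsilon)=r(v)-1+\epsilon$. We identify a vertex $(v,A)$ with the vertex $((v,[u\notin A]),A\setminus u)$ for $(P',U')$. The sequences in which $u\notin A_{s+1}\setminus A_s$ for all $s\ge1$ then span a subcomplex $\cC'=\cC(P',U',T')$ of $\cC$.

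In any other basis sequence, minimality of $u$ forces $u\in A_2\setminus A_1$ and $A_1\subseteq T'$. Deleting the first vertex of such a sequence lands in $\cC'$. Hence
\[
\cC/\cC'=\bigoplus_{(v,A),\ A\subseteq T'}\mathcal M(v,A),
\]
where $\mathcal M(v,A)$ is spanned by those of these sequences that start at $(v,A)$. This complex does not depend on $T$. Dropping the first vertex identifies it, up to shift and sign, with
\[
\cC(P'_{\ge(v,0)},U',A)\big/\cC(P'_{\ge(v,1)},U',A).
\]
If $A\ne\emptyset$, then $r'(v,0)=|A|-1$ and $r'(v,1)=|A|$ both lie between $0$ and $|U'|$. By induction both complexes are acyclic, so $\mathcal M(v,A)$ has no homology.

If $r(v_0)\ge1$, this applies to all summands. Moreover $\cC'$ is acyclic by induction, because the least element of $P'$ satisfies $0\le r'(v_0,0)\le|U'|$. So $\cC$ is acyclic.

If $r(v_0)=0$, consider the inclusion $\cC(P,U,\emptyset)\subseteq\cC$. It is a quasi-isomorphism on the subcomplexes $\cC'$ by induction. It is one on the quotients, because only $\mathcal M(v_0,\emptyset)$ can have homology. Finally, $\cC(P,U,\emptyset)$ is acyclic, since prepending the vertex $(v_0,\emptyset)$ is a contraction.
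\end{proof}

We write $k\lessdot k'$ if $k'$ is the successor of $k$ in $K$.

\begin{proposition}\label{homology}
Let $d=l-i$ and $O=\un\setminus\{i,\dots,l\}$. The homology of $\cK(i,l)$ has a basis indexed by the quadruples $(k,k',I,I')$ such that $k,k'\in K$, either $k=k'$ or $k\lessdot k'$, and
\begin{equation}\label{critical}
I'\subseteq I\subseteq O,\qquad|I|=k-1,\qquad|I'|=k'-d.
\end{equation}
Such a class lies in homological degree $d$ if $k=k'$, and in degree $d+1-(k'-k)$ otherwise.
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to a poset.} Let $U=\{i+1,\dots,l-1\}$. Let $P$ be the set of pairs $(S,k)$ with $S\subseteq\un\setminus U$ and $k\in K$. Set $(S,k)\le(S',k')$ if $S\supseteq S'$ and $k\le k'$, and put $r(S,k)=k-|S|$. Identifying the vertex $((S,k),A)$ with $B=S\cup A$, we see that $\cK(i,l)$ is, up to shift and sign, the quotient of $\cC(P,U,U)$ by the sum of the subcomplexes belonging to the subposets $\{i\notin S\}$ and $\{l\in S\}$.

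Apply Lemma \ref{forget} to $P$, to these two subposets and to their intersection. We find that $\cK(i,l)$ is quasi-isomorphic to the complex $\overline\cN$ spanned in degree $p$ by the chains $(S,k)=v_1<\dots<v_p=(S',k')$ in $P$ with
\begin{equation}\label{ends}
i\in S,\qquad l\notin S',\qquad|S|\le k,\qquad|S'|\ge k'-d+1.
\end{equation}

\emph{Step 2: Reduction to cubes.} The interval from $(S,k)$ to $(S',k')$ is the product of a Boolean lattice and a chain. Call it a \emph{cube} if it is Boolean, that is, if $k=k'$ or $k\lessdot k'$. The signed sums of maximal chains of the cubes satisfying (\ref{ends}) span a subcomplex $\mathcal Q\subseteq\overline\cN$, whose differential is the cubical boundary. A cube lies in degree $1+|S\setminus S'|+[k<k']$.

Filter both complexes by the pair of end points, using the inclusion order on intervals. For a cube, the corresponding piece of $\overline\cN$ has one-dimensional homology, spanned by the signed sum of maximal chains, because the proper part of a Boolean lattice is a sphere. For any other interval the piece has no homology. Indeed, if $z$ is the atom that increases $k$, then $v\le v\vee z\ge z$ contracts the proper part. Hence $\mathcal Q\subseteq\overline\cN$ is a quasi-isomorphism.

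\emph{Step 3: Cancellation.} Give a cube the label $(k,k',I,I')$, where $I=S\cap O$ and $I'=S'\cap O$. Order the labels by inclusion of the intervals from $(I,k)$ to $(I',k')$. The differential does not increase labels.

A cube with a given label is determined by whether $l\in S$ and whether $i\in S'$. Since faces with $l\in S'$ or $i\notin S$ are zero, the piece of $\mathcal Q$ with this label is the tensor product of the two complexes
\[
(l\in S)\longrightarrow(l\notin S)\qquad\text{and}\qquad(i\notin S')\longrightarrow(i\in S').
\]
By (\ref{ends}), the two terms of the first are present when $|I|\le k-2$ and $|I|\le k-1$, respectively. Those of the second are present when $|I'|\ge k'-d+1$ and $|I'|\ge k'-d$. Each arrow is an isomorphism if both of its terms are present. So the piece has no homology unless (\ref{critical}) holds. In that case it is the single cube with $S=Ii$ and $S'=I'i$, which lies in the stated degree.

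The labels satisfying (\ref{critical}) are pairwise incomparable. For on passing to a smaller label, $k$ can only increase while $I$ can only shrink, and $k'$ can only decrease while $I'$ can only grow. Let $\mathcal Q'$ be spanned by the cubes whose label is below or equal to one of these labels, and $\mathcal Q''$ by those whose label is strictly below one. Then $\mathcal Q''$ and $\mathcal Q/\mathcal Q'$ have no homology, and $\mathcal Q'/\mathcal Q''$ has zero differential and the stated basis.
\end{proof}

\section{Homogeneous Koszulness of the Algebras \texorpdfstring{$R_n^K$}{RnK}}\label{mainsect}

For positive integers $\mu,\nu$, define
\[
\Delta_{\mu,\nu}(t)=\sum_{s=1}^{\min(\mu,\nu)}\frac{(\mu+\nu-s)!}{(s-1)!\,(\mu-s)!\,(\nu-s)!}\;t^s.
\]
The coefficient of $t^s$ counts the Delannoy paths from $(0,0)$ to $(\mu,\nu)$ with $s$ diagonal steps, one of which is marked. We write $y_a^I=q_{a,a+1}^I$ and call these the generators of \emph{layer} $a$.

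\begin{theorem}\label{main}
Let $\Bbbk$ be any field, and grade $R=R_n^K$ by $\deg q_{ij}^I=j-i$. Then
\begin{multline}\label{poincare}
\sum_{p,d}\dim\Tor^R_{p,d}(\Bbbk,\Bbbk)\,w^pt^d\\=1+\sum_{k\in K}\Delta_{k,n-k}(wt)+\sum_{k\lessdot k'}w\,t^{k'-k}\Delta_{k,n-k'}(wt).
\end{multline}
In particular:
\begin{enumerate}
\item[(i)] The $y_a^I$ form a minimal generating set of $R$.
\item[(ii)] If $K$ is an interval of integers, then $R$ is Koszul. Otherwise $R$ is not quadratic.
\item[(iii)] The global dimension of $R$ is the largest of the numbers $\min(k,n-k)$ for $k\in K$ and $1+\min(k,n-k')$ for $k\lessdot k'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $k,k'$ and $d$ in Proposition \ref{homology}, and put $s=d-(k'-k)$. A pair $I'\subseteq I$ as in (\ref{critical}) divides $O$ into parts $I\setminus I'$, $I'$ and $O\setminus I$ of sizes $s-1$, $k-s$ and $n-k'-s$. We have $|O|=n-d-1$, and there are $n-d=k+(n-k')-s$ pairs $(i,l)$ with $l-i=d$. The total number of classes is therefore the coefficient of $t^s$ in $\Delta_{k,n-k'}(t)$. Their homological degree is $s+[k<k']$. Now (\ref{poincare}) follows from Lemma \ref{torcomplex}.

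By (\ref{poincare}), $\Tor_1$ is concentrated in degree one, which gives (i). All terms have $p=d$ if $K$ is an interval. A gap $k'-k\ge2$ contributes to $\Tor_2$ in degree $k'-k+1\ge3$. This proves (ii), and (iii) follows from (F3).
\end{proof}

For $K=\{k\}$, the theorem and (F1) give the Hilbert series (\ref{hilbert}).

To write down the relations, we use an extra symbol $\infty$ with the convention $J\infty=J$. For $1\le a\le n-2$ we put, here and below,
\[
b=a+1,\qquad c=a+2,\qquad O=\un\setminus\{a,b,c\}.
\]
A \emph{line} is a subset $J\subseteq O$ with $|J|+2\in K$. Its set of \emph{points} $L_J$ consists of the elements of $Oc\setminus J$, together with $\infty$ if $|J|+1\in K$. For $R_n^{(k)}$ the point $\infty$ does not occur.

\begin{corollary}\label{presentation}
If $K$ is an interval, then $R_n^K$ is defined by the linearly independent relations
\begin{equation}\label{homrel}
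y_a^{Jm}\big(y_b^{Ja}-y_b^{Jm}\big)-y_a^{Jc}\,y_b^{Ja}=0,
\end{equation}
where $1\le a\le n-2$, $J$ is a line and $m\in L_J\setminus c$.
\end{corollary}

\begin{proof}
By (\ref{rho}), we have
\[
y_a^{Jm}y_b^{Ja}=q_{ac}^{Jm}-q_{ac}^{Jb},\qquad y_a^{Jm}y_b^{Jm}=q_{ac}^{Jm},\qquad y_a^{Jc}y_b^{Ja}=-q_{ac}^{Jb}.
\]
So the relations hold. They are independent, since each word $y_a^{Jm}y_b^{Ja}$ with $m\ne c$ occurs in only one of them. They correspond bijectively to the classes of Proposition \ref{homology} with $d=2$, by $I=Jm$ and $I'=J$. Hence they span the relations of the quadratic algebra $R_n^K$.
\end{proof}

The dg algebra dual to the non-homogeneous presentation of $R$ is $\Bbbk\oplus\bigoplus_{i<l}\cK(i,l)^*$, with the product dual to deconcatenation in the bar complex.

\begin{corollary}
If $K$ is an interval, this dg algebra is formal, and its cohomology is the quadratic dual of the algebra defined by (\ref{homrel}).
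\end{corollary}

\begin{proof}
We have $\cK_p(i,l)=0$ for $p>l-i$, and the cohomology is concentrated in $p=l-i$. So the elements with $p<l-i$ and the coboundaries span a dg ideal without cohomology. The quotient is the Ext-algebra of $R$, which is $R^!$ by (F1).
\end{proof}

\begin{example}$~$
\begin{enumerate}
\item[(i)] The algebras $R_n^{(1)}$ and $R_n^{(n-1)}$ are free on $n-1$ generators.
\item[(ii)] For $n\ge4$, the algebra $R_n^{(2)}$ has global dimension two, and
\[
H(R_n^{(2)},t)=\big(1-(n-1)(n-2)t+(n-2)(n-3)t^2\big)^{-1}.
\]
For $n=4$ the cohomology of the dual dg algebra has dimensions $1+6t+2t^2$, in place of $1+7t+2t^2$ in \cite[Section 6]{LR}.
\item[(iii)] We have $H(R_6^{(3)},t)=(1-30t+24t^2-3t^3)^{-1}$.
\item[(iv)] For $n\ge4$, the algebra $R_n=R_n^{(\le n-1)}$ of \cite{LR} is Koszul of global dimension $\lceil n/2\rceil$. For instance, $H(R_4,t)=(1-9t+4t^2)^{-1}$.
\item[(v)] For $n\ge3$, the algebra $R_n^{\{1,n-1\}}$ has $2n-2$ generators and a single relation, of degree $n-1$.
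\end{enumerate}
\end{example}

\section{A Homogeneous Quadratic Gr\"obner Basis}\label{pbwsect}

\begin{theorem}\label{pbw}
Let $\Bbbk$ be infinite and let $K$ be an interval. After a linear change of the generators within each layer, the relations of $R_n^K$ have a Gr\"obner basis of homogeneous quadrics.
\end{theorem}

We apply (F2) to the quadratic dual $R^!$. For $n\le3$ there are at most two layers, so the relations have no overlaps. We assume $n\ge4$.

The degree one part of $R^!$ is $\bigoplus_aW_a$, where $W_a$ is the space of functions on the sets $I\subseteq\un\setminus\{a,a+1\}$ with $|I|+1\in K$. We have $W_aW_{a'}=0$ unless $a'=a+1$. By Corollary \ref{presentation}, the product of $f\in W_a$ and $\eta\in W_b$ is the function
\begin{equation}\label{product}
(f\eta)(J,m)=f(Jm)\big(\eta(Ja)-\eta(Jm)\big)-f(Jc)\,\eta(Ja)
\end{equation}
of a line $J$ and a point $m\in L_J\setminus c$. By Proposition \ref{homology}, the product of three consecutive spaces $W_a$ has dimension
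\begin{equation}\label{tau}
\tau=\sum_{k\in K}\left(\binom{k-1}2\binom{n-4}{k-1}+\epsilon_k(k-2)\binom{n-4}{k-2}\right),
\end{equation}
where $\epsilon_k=[k>\min K]$.

Given ordered bases of the $W_a$, let $\ind(f)$ and $\outd(f)$ be the numbers of normal quadratic words that end, respectively begin, with the basis element $f$. It suffices to find bases such that
\begin{equation}\label{goal}
\sum_f\ind(f)\outd(f)\le\tau,
\end{equation}
where $f$ runs over the basis of $W_a$, for each $2\le a\le n-2$.

For $f\in W_a$ and a line $J$, let $f|_J$ be the function $m\mapsto f(Jm)$ on $L_J$. For a subspace $V\subseteq W_a$, let $V_J$ be the span of the constants and of the $f|_J$ with $f\in V$.

\begin{lemma}\label{colon}
Let $V\subseteq W_a$ contain a nowhere vanishing function, and let $f\in W_a$, $\eta\in W_b$. Suppose that there is a function $G\in W_a$ with $G(I)=0$ whenever $c\in I$, and with $G|_J-\eta(Ja)f|_J\in V_J$ for all lines $J$. Then $f\eta\in VW_b$.
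\end{lemma}

\begin{proof}
Choose a basis $f_1,f_2,\dots$ of $V$ with $f_1$ nowhere zero. Write
\[
G|_J=\kappa_J+\eta(Ja)f|_J+\sum_s\eta_s(Ja)f_s|_J
\]
with scalars $\kappa_J$ and $\eta_s(Ja)$. Extend the $\eta_s$ to elements of $W_b$ in such a way that $f(I)\eta(I)+\sum_sf_s(I)\eta_s(I)=G(I)$ for all $I\subseteq O$ with $|I|+1\in K$. This is possible as $f_1(I)\neq0$. By (\ref{product}), the value of $f\eta+\sum_sf_s\eta_s$ at $(J,m)$ is
\[
(G(Jm)-\kappa_J)-G(Jm)-(G(Jc)-\kappa_J)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{pbw}]
\emph{Step 1: The generators.} Choose distinct scalars $\xi_1,\dots,\xi_n,\zeta_1,\dots,\zeta_n$, and put $\xi_\infty=\infty$. For a rational function $\gamma(\xi)$ write $\gamma\langle I\rangle=\prod_{m\in I}\gamma(\xi_m)$.

Fix a layer $a$, and read indices $a-j$ modulo $n$. For $0\le j\le n-2$ let $S_j=\{a-1,\dots,a-j\}$. The \emph{depth} of a set $I$ is the largest $j$ with $S_j\subseteq I$. Put
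\[
\psi_z(\xi)=\frac{\xi-\xi_{a+1}}{\xi-z}.
\]
For $0\le r\le n-3$, $0\le j\le n-4$ and $1\le e\le n$, define elements of $W_a$ by
\begin{align*}
g_r(I)&=\psi_{\xi_{a-r}}\langle I\setminus S_r\rangle&&\text{if $I$ has depth at least $r$},\\
h_{j,e}(I)&=\psi_{\zeta_e}\langle I\setminus S_j\rangle&&\text{if $I$ has depth exactly $j$},
\end{align*}
and by zero otherwise. We call $\xi_{a-r}$ and $\zeta_e$ the \emph{poles} of $g_r$ and $h_{j,e}$. The function $g_0$ vanishes nowhere. Arrange these functions in the list
\begin{equation}\label{list}
g_0;\quad g_1,h_{0,1},\dots,h_{0,n};\quad\dots;\quad g_{n-3},h_{n-4,1},\dots,h_{n-4,n}.
\end{equation}
Discard each entry that lies in the span of its predecessors. Then append further elements to obtain an ordered basis of $W_a$. The basis of $W_b$ is constructed in the same way from the same scalars, and we mark its elements by primes. If a line $J$ has depth $j$, then $Ja$ has depth $j+1$ in layer $b$.

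Let $J$ be a line of depth $j\le n-4$. We regard a rational function $\gamma$ as the function $m\mapsto\gamma(\xi_m)$ on $L_J$. Since $\psi_z(\infty)=1$, the following hold also at the point $\infty$.
\begin{itemize}
\item For $r\le j$, the function $g_r|_J$ is a non-zero multiple of $\psi_{\xi_{a-r}}$.
\item The function $g_{j+1}|_J$ is non-zero exactly at the point $a-j-1$.
\item Away from that point, $h_{j,e}|_J$ is a non-zero multiple of $\psi_{\zeta_e}$.
\end{itemize}
The first statement also holds for $j=n-3$, that is, for $J=O$.

Call $J$ \emph{full} for $V$ if $V_J$ contains all functions on $L_J$. By interpolation, a line of depth $j\le n-4$ is full once $V$ contains the list up to $h_{j,n}$. The line $O$ has at most two points and is full once $g_0\in V$. Lemma \ref{colon} with $G=0$ now shows that $\outd(f)=0$ for the appended basis elements.

\emph{Step 2: Relations.} Let $f=g_{j+1}$ or $f=h_{j,e}$. Let $z$ be its pole, and let $V$ be the span of its predecessors in (\ref{list}). We define a set $Z$ of scalars and a set of \emph{active} lines as follows:
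\[
\begin{array}{c|c|c}
f&Z&\text{active lines}\\\hline
g_{j+1}&\{\xi_b,\xi_a,\dots,\xi_{a-j}\}&\text{depth at least }j\\
h_{j,e}&\{\xi_b,\xi_a,\dots,\xi_{a-j},\zeta_1,\dots,\zeta_{e-1}\}&\text{depth exactly }j
\end{array}
\]
Put $\nu=|Z|-1\geq1$. For a monic polynomial $N$ of degree $\nu$ with $N(z)\ne0$, let
\[
\theta(\xi)=\frac{(\xi-\xi_c)N(\xi)}{\prod_{z'\in Z}(\xi-z')}.
\]
We claim that
\begin{equation}\label{claim}
\begin{gathered}
f\eta\in VW_b\quad\text{if, for some }\kappa\in\Bbbk,\\
\eta(Ja)=\kappa\,\theta\langle J\setminus S_j\rangle\quad\text{for all active lines }J.
\end{gathered}
\end{equation}

To see this, put $\gamma=\theta\psi_z$, and define $G\in W_a$ by the formula for $f$ with $\psi_z$ replaced by $\gamma$. We have $\gamma(\infty)=1$ and $\gamma(\xi_c)=0$. As $c\notin S_{j+1}$, it follows that $G(I)=0$ for $c\in I$. By partial fractions, $\gamma-\theta(z)\psi_z$ is a linear combination of $1$ and the $\psi_{z'}$ with $z'\in Z\setminus\xi_b$. Lines of depth less than $j$ are full for $V$. For the other lines, Step 1 gives the following congruences modulo $V_J$.

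If $f=h_{j,e}$, then $G|_J\equiv\theta(z)\,\theta\langle J\setminus S_j\rangle f|_J$ on lines of depth $j$. On deeper lines both $G$ and $f$ vanish.

If $f=g_{j+1}$, then $G|_J=\theta\langle J\setminus S_j\rangle f|_J$ on lines of depth $j$. On deeper lines,
\[
G|_J\equiv\theta(z)\,\theta\langle J\setminus S_{j+1}\rangle f|_J=\theta\langle J\setminus S_j\rangle f|_J.
\]
Since $\theta(z)\ne0$, Lemma \ref{colon} applied to a scalar multiple of $G$ proves (\ref{claim}).

\emph{Step 3: Bounds for $\ind$.} Let $f'$ be an entry of the list for layer $b$. Then (\ref{claim}) applies to $\eta=f'$ with $\kappa=0$ if $f'(Ja)=0$ for all active $J$. It also applies if $f'=g'_r$ with $r\le j+1$, or if $f=h_{j,e}$ and $f'=h'_{j+1,e'}$ with $e'<e$. In these two cases the pole $z'$ of $f'$ lies in $Z$, and we take $\theta=(\xi-\xi_c)/(\xi-z')$. So the word $ff'$ can be normal only if it is one of
\[
g_{j+1}g'_r\ \ (r>j+1),\qquad g_{j+1}h'_{j',e'}\ \ (j'\ge j+1),\qquad h_{j,e}h'_{j+1,e'}\ \ (e'\ge e).
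\]
Moreover $g_0g_0'=0$, by (\ref{product}) and the identity
\[
\frac{\xi-\xi_b}{\xi-\xi_a}\left(\frac{\xi_a-\xi_c}{\xi_a-\xi_b}-\frac{\xi-\xi_c}{\xi-\xi_b}\right)=\frac{\xi_c-\xi_b}{\xi_c-\xi_a}\cdot\frac{\xi_a-\xi_c}{\xi_a-\xi_b}.
\]
Hence, in every layer, the entries that were not discarded satisfy
\begin{equation}\label{inbound}
\ind(g_r)\le r,\qquad\ind(h_{0,e})\le1,\qquad\ind(h_{j,e})\le j+e+1.
\end{equation}

\emph{Step 4: Bounds for $\outd$.} Keep the notation of Step 2. The number $\outd(f)$ is the codimension of $\{\eta\mid f\eta\in VW_b\}$ in $W_b$. Put $\Omega=O\setminus S_j$ if $f=g_{j+1}$, and $\Omega=O\setminus S_{j+1}$ if $f=h_{j,e}$. Via $J'=J\setminus S_j$, the active lines correspond to the subsets $J'\subseteq\Omega$ of sizes $u_k=k-2-j$, $k\in K$. The function $\theta/N$ is finite and non-zero at $\xi_m$ for $m\in\Omega$. So by (\ref{claim}), $\outd(f)$ is at most the number of these subsets minus the rank of the family of functions $N\mapsto N\langle J'\rangle$. As $\Bbbk$ is infinite, we may regard these functions as polynomials of degree $|J'|$ on the affine space of all monic $N$ of degree $\nu$.

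For each $k$ with $u_k\ge0$, choose $\Omega_k\subseteq\Omega$ of size $\min(|\Omega|,u_k+\nu-\epsilon_k)$. The polynomials attached to the $u_k$-subsets of the various $\Omega_k$ are linearly independent. Indeed, take a linear relation and the largest $k$ that occurs in it. The part of the relation belonging to $k$ vanishes on all $N$ of degree at most $\nu-\epsilon_k$. This follows by taking top-degree terms if $k>\min K$, and by homogeneity if $k=\min K$. Evaluating at $N=\prod_{m\in\Omega_k\setminus J'}(\xi-\xi_m)$ shows that the coefficient of each $J'$ is zero. Therefore
\begin{align*}
\outd(f)&\le\sum_{k\in K,\ u_k\ge0}\left(\binom{|\Omega|}{u_k}-\binom{|\Omega_k|}{u_k}\right)\\
&=\sum_{k\in K}\ \sum_{s=\nu+1-\epsilon_k}^{|\Omega|-u_k}\binom{u_k-1+s}{u_k-1}.
\end{align*}
For $h_{j,e}$ we have $\nu=j+e$ and $|\Omega|-u_k=n-k-2$. For $g_{j+1}$ we have $\nu=j+1$ and $|\Omega|-u_k=n-k-1$. In the second case, shift $s$ by one and use $\binom{u+s}{u-1}=\sum_{v=0}^{u-1}\binom{v+s}v$. With
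\[
\omega(j,r)=\sum_{k\in K}\ \sum_{s=r-\epsilon_k}^{n-k-2}\binom{k-3-j+s}{k-3-j}\qquad(j\ge0,\ r\ge1),
\]
we obtain
\begin{equation}\label{outbound}
\outd(h_{j,e})\le\omega(j,j+e+1),\qquad\outd(g_r)\le\sum_{j\ge r-1}\omega(j,r)\quad(r\ge1).
\end{equation}

\emph{Step 5: The count.} The element $g_0$ contributes nothing to (\ref{goal}). Each $\omega(j,r)$ occurs at most once in (\ref{outbound}): for $g_r$ if $r\le j+1$, and for $h_{j,r-j-1}$ otherwise. By (\ref{inbound}), the element concerned has $\ind\le1$ if $j=0$, and $\ind\le r$ if $j\ge1$. So the left side of (\ref{goal}) is at most
\begin{multline*}
\sum_{r\ge1}\omega(0,r)+\sum_{j,r\ge1}r\,\omega(j,r)\\
=\sum_{k\in K}\sum_{s=0}^{n-k-2}\left((s+\epsilon_k)\binom{k-3+s}{k-3}+\binom{s+\epsilon_k+1}2\binom{k-3+s}{k-4}\right).
\end{multline*}
Ranks $k\le2$ contribute nothing here or to (\ref{tau}). For $k\ge3$ we have $(s+1)\binom{k-3+s}{k-4}=(k-3)\binom{k-3+s}{k-3}$, so the summand equals
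\[
\Big(\frac{s(k-1)}2+\epsilon_k(k-2)\Big)\binom{k-3+s}{k-3}.
\]
Finally,
\begin{align*}
\sum_{s=0}^{n-k-2}s\binom{k-3+s}{k-3}&=(k-2)\binom{n-4}{k-1},\\
\sum_{s=0}^{n-k-2}\binom{k-3+s}{k-3}&=\binom{n-4}{k-2}.
\end{align*}
The total is exactly $\tau$. This proves (\ref{goal}). By (F2), both $R^!$ and $R$ have quadratic Gr\"obner bases.
\end{proof}

\section{The Change of Generators is Necessary}\label{nopbwsect}

In the commutative case, the Pl\"ucker coordinates themselves admit a quadratic Gr\"obner basis. We finish by showing that this almost never happens for the generators $y_a^I$. Here a monomial order is any well-order on words that is compatible with multiplication.

\begin{theorem}\label{nopbw}
The relations of $R_n^{(k)}$ in the generators $y_a^I$ have a quadratic Gr\"obner basis for some monomial order if and only if $k\in\{1,n-1\}$ or $(k,n)=(2,4)$.
\end{theorem}

\begin{proof}
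For $k\in\{1,n-1\}$ there are no relations. For $(k,n)=(2,4)$, take $y_1^3>y_1^4$ and $y_2^4>y_2^1$. The two relations (\ref{homrel}) then have leading words $y_1^3y_2^1$ and $y_2^4y_3^2$, which do not overlap.

In the remaining cases, suppose that a quadratic Gr\"obner basis exists. Then $R_n^{(k)}$ and the monomial algebra defined by the leading words are Koszul with the same $\mathbb Z^n$-graded Hilbert series. So the number of overlaps of leading words in any three consecutive layers is $\tau=\binom{k-1}2\binom{n-4}{k-1}$.

\emph{The case $k=2$, $n\ge5$.} Here $\tau=0$. For $m\ne a,b$ put $T_m=y_a^m(y_b^a-y_b^m)$, where $y_b^c=0$. The relations in layers $a,b$ are spanned by the differences of the $T_m$, and the $T_m$ have disjoint supports. So the leading words of the relations are those of the $T_m$, with the smallest one omitted. In particular, for $a\le n-2$ exactly one generator of layer $a$ begins no leading word.

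Let $a\in\{1,2\}$. As there are no overlaps, the $n-3\ge2$ leading words in layers $a,b$ all end in this exceptional generator of layer $b$, which must therefore be $y_b^a$. For $a=1$ we get $y_2^1>y_2^m$ for some $m\ge4$. For $a=2$, the element $T_1$ has the smallest leading word, because $y_2^1$ is exceptional. Hence $y_2^my_3^2>y_2^1y_3^2$, a contradiction.

\emph{The case $k=n-2$, $n\ge5$.} Let $I^*$ be the image of $\un\setminus Iab$ under $m\mapsto n+1-m$. Reversing words and substituting $y_a^I\mapsto y_{n-a}^{I^*}$ carries the relations (\ref{homrel}) for $k$ to those for $n-k$. So this case reduces to the previous one.

\emph{The case $3\le k\le n-3$.} Put $\alpha=k-1$, $\beta=n-k-1$ and $M=\binom{n-4}{\alpha-1}$. Then $\tau=\frac12(\alpha-1)(\beta-1)M>0$, and the number of relations in two consecutive layers is
\[
\sigma=\alpha\binom{n-3}\alpha=\beta\binom{n-3}{\alpha-1}=(\alpha+\beta-1)M.
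\]
Let $\lambda_I$ and $\mu_I$ be the numbers of leading words that end, respectively begin, with $y_2^I$.

If $1\notin I$, only one word ending in $y_2^I$ occurs in (\ref{homrel}). If $1\in I$, there are $\beta+1$ such words, and their coefficients sum to zero in every relation. They cannot all be leading words, since the coefficients of the leading words are independent linear forms on the space of relations. Thus $\lambda_I\le\bar\lambda_I$, where $\bar\lambda_I=\beta$ if $1\in I$ and $\bar\lambda_I=1$ otherwise. In the same way $\mu_I\le\bar\mu_I$, where $\bar\mu_I=\alpha$ if $4\notin I$ and $\bar\mu_I=1$ otherwise. We have $\sum\lambda_I=\sum\mu_I=\sigma$, and counting the sets $I$ gives
\[
\sum_I\bar\lambda_I=\sigma+\frac\sigma\alpha,\qquad\sum_I\bar\mu_I=\sigma+\frac\sigma\beta,\qquad\sum_I\bar\lambda_I\bar\mu_I=\alpha\beta M+\sigma.
\]
The number of overlaps in layers $1,2,3$ is therefore
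\begin{align*}
\sum_I\lambda_I\mu_I&\ge\sum_I\Big(\bar\lambda_I\bar\mu_I-\alpha(\bar\lambda_I-\lambda_I)-\beta(\bar\mu_I-\mu_I)\Big)\\
&=\alpha\beta M-\sigma=2\tau>\tau,
\end{align*}
which is again a contradiction.
\end{proof}

\end{document}
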